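\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\ir}{\int_{\R}}
\newcommand{\itt}{\int_{\T}}

\begin{document}
\title{Cubic elasticity with physical viscosity:\\
A monotone eigenvalue and viscosity-independent $L^\infty$ bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider one-dimensional viscoelasticity with cubic stress,
\[
 \left\{\begin{array}{l}
 w_t=v_x,\\[1mm]
 v_t=\big(\frac13w^3\big)_x+\eps v_{xx},
 \end{array}\right.
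 \qquad x\in\R,\ t>0 .
\]
If the viscous term $\eps w_{xx}$ is added to the first equation, then invariant regions bound
the solutions independently of $\eps$. For the physical viscosity above, this argument is known to fail.

\smallskip\noindent
We show that the bound holds nevertheless. There is an absolute constant $C$ such that for all
$\eps>0$ and all bounded initial data, the solution is global and satisfies
\[
 \big\||v|+w^2\big\|_{L^\infty(\R\times(0,\infty))}\le C\,\big\||v_0|+w_0^2\big\|_{L^\infty(\R)} .
 \qquad\qquad(\star)
\]
The proof rests on a monotonicity formula: along smooth periodic solutions, the lowest eigenvalue of
\[
 -\eps^2\partial_x^2+\eps w_x-2v-w^2
\]
does not decrease in time. This controls local averages of $v$ and $w^2$ at the viscous length
scale, and parabolic estimates turn these averages into pointwise bounds.

\smallskip\noindent
The same results hold when the two equations carry viscosities in any fixed ratio, the second one
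being positive. For well-prepared data, all weak limits as $\eps\to0$ lie in the invariant
region of the inviscid system, without loss of a constant.
\end{abstract}

\section{Introduction}
{\bf Elasticity with physical and artificial viscosity.}\quad
The motion of an elastic bar with strain $w$, velocity $v$ and stress $\sigma(w)$ is governed by
\begin{equation}\label{el}
 w_t=v_x,\qquad v_t=\sigma(w)_x .
\end{equation}
Smooth solutions develop shocks, and weak solutions are sought as limits of viscous approximations.
We study the family
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 w_t=v_x+\alpha\eps w_{xx}, & x\in\R,\ t>0,\\[1mm]
 v_t=\sigma(w)_x+\beta\eps v_{xx}, & x\in\R,\ t>0,\\[1mm]
 w(x,0)=w_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\R,
 \end{array}\right.
\end{equation}
where
\[
 \eps>0,\qquad \alpha\in[0,1),\qquad \beta:=1-\alpha .
\]
The choice $\alpha=\frac12$ is the \emph{artificial} viscosity. The \emph{physical}, or Kelvin--Voigt,
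viscosity is $\alpha=0$. In that case the first equation keeps its kinematic meaning, and the
displacement $U$, with $U_x=w$ and $U_t=v$, solves the strongly damped wave equation
\[
 U_{tt}=\sigma(U_x)_x+\eps U_{xxt}.
\]
For fixed $\eps$, the global theory of this equation goes back to \cite{GMM,Daf69,And,Pego}. The
intermediate values of $\alpha$ describe viscosity combined with capillarity \cite{Sle}.

\bigskip\noindent
{\bf Invariant regions vs.~physical viscosity.}\quad
To let $\eps\to0$ one needs estimates that do not depend on $\eps$. For hardening materials, that is,
for increasing $\sigma$ with $w\sigma''(w)\ge0$, the Riemann invariants of \eqref{el} bound the convex sets
\begin{equation}\label{reg}
 \Big\{(w,v)\ \Big|\ |v|+\Big|\int_0^w\sqrt{\sigma'}\Big|\le M\Big\}.
\end{equation}
These sets are invariant under \eqref{0} when $\alpha=\frac12$. The resulting $L^\infty$ bound is the
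starting point of DiPerna's convergence theorem \cite{DiP}.

For $\alpha\ne\frac12$ this argument breaks down. By the criterion of Chueh, Conley and Smoller \cite{CCS},
the normals of an invariant region have to be left eigenvectors of the diffusion matrix, and those of
\eqref{reg} are not. One is thus left with the following question:
\begin{quote}
 \emph{Do bounded data generate solutions of \eqref{0} with $\alpha=0$ that are bounded independently of $\eps$?}
\end{quote}
The existing theory works around this question. Viscosity-independent estimates have been derived from
entropy inequalities \cite{Daf87}, and compensated compactness has been extended to sequences that
are merely bounded in $L^p$ \cite{Lin,She,Gri}. On this basis Serre and Shearer \cite{SS} treated the
physical viscosity. For gas dynamics, Chen and Perepelitsa \cite{CP} likewise work with finite-energy
solutions. In thermoelasticity, Chen and Dafermos \cite{CD} pass to the limit of vanishing Newtonian
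viscosity under the hypothesis of uniform bounds. To our knowledge, no $\eps$-independent $L^\infty$
bound for large data has been available for a stress law with an inflection point.

We answer the question affirmatively for the model hardening law
\begin{equation}\label{cubic}
 \sigma(w):=\frac13w^3,
\end{equation}
which is fixed from now on. The factor $\frac13$ is only a normalization. For this law \eqref{reg} becomes
$\{|v|+\frac12w^2\le M\}$.

\bigskip\noindent
{\bf Main results.}\quad
Our first result provides a substitute for the maximum principle. With a solution of \eqref{0} we
associate the Schr\"odinger operator
\begin{equation}\label{H}
 \mathcal H(t):=-d^2\partial_x^2+V(\cdot,t),\qquad\mbox{where}\quad
 V:=dw_x-2v-w^2\quad\mbox{and}\quad d:=(\beta-\alpha)\eps .
\end{equation}

\begin{theo}\label{theo1}
Let $(w,v)$ be a smooth solution of \eqref{0} on $\T\times[0,T)$, where $\T=\R/L\mathbb Z$ and $L>0$.
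Let $\lambda(t)$ be the minimum of the spectrum of $\mathcal H(t)$ on $L^2(\T)$. Then $\lambda$ is nondecreasing.
Moreover, if $\theta:=(\beta-\alpha)^2$ is positive and $\varphi(\cdot,t)$ denotes the positive
$L^2$-normalized eigenfunction belonging to $\lambda(t)$, then
\begin{equation}\label{mono}
 \lambda'(t)=\eps\theta\itt(\eps\varphi_{xx}-w_x\varphi)^2
 +\eps(1-\theta)\itt w_x^2\varphi^2+\frac{\eps^3\theta}{3}\itt\frac{\varphi_x^4}{\varphi^2}.
\end{equation}
\end{theo}

For $\alpha=\frac12$ we have $\lambda=-\max(2v+w^2)$, so that we recover the classical invariant region. In
all other cases the maximum of the Riemann invariant is replaced by an average over a length scale which the
solution itself selects.

This averaged information suffices for pointwise bounds. By a \emph{bounded weak solution} we mean a
pair which belongs to $L^\infty(\R\times(0,T))^2$ for all $T>0$ and satisfies \eqref{0}, including the initial
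conditions, in the sense of distributions.

\begin{theo}\label{theo2}
For each $\alpha_0\in[0,1)$ there exists $C>0$ with the following property. If $\eps>0$,
$\alpha\in[0,\alpha_0]$ and $w_0,v_0\in L^\infty(\R)$, then \eqref{0} has a unique bounded weak solution, and
\begin{equation}\label{bound}
 \big\||v|+w^2\big\|_{L^\infty(\R\times(0,\infty))}\le C\,\big\||v_0|+w_0^2\big\|_{L^\infty(\R)} .
\end{equation}
\end{theo}

No smallness, decay or regularity of the data is required, and $w$ may change sign. In particular, periodic
solutions obey \eqref{bound} with a constant independent of the period. For well-prepared data, the constant disappears in
the inviscid limit.

\begin{cor}\label{cor3}
Fix $\alpha\in[0,1)$ and $M>0$. Let $(w^\eps,v^\eps)$ be the solutions of \eqref{0} with data satisfying
\[
 |v_0^\eps|+\frac12(w_0^\eps)^2\le M\quad\mbox{a.e.~in }\R
 \qquad\mbox{and}\qquad \eps\|\partial_xw_0^\eps\|_{L^\infty(\R)}\to0\quad\mbox{as }\eps\to0 .
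\]
Then these solutions are bounded in $L^\infty(\R\times(0,\infty))^2$, and each of their weak-$\star$ limit points
$(w,v)$ as $\eps\to0$ satisfies $|v|+\frac12w^2\le M$ a.e.
\end{cor}

Theorem \ref{theo2} also applies to the viscosity--capillarity system
\[
 w_t=u_x,\qquad u_t=\sigma(w)_x+\eps u_{xx}-\kappa\eps^2w_{xxx},\qquad 0\le\kappa\le\tfrac14 .
\]
Indeed, if $\alpha\in[0,\frac12]$ is such that $\alpha\beta=\kappa$, then Slemrod's substitution
$v=u-\alpha\eps w_x$ \cite{Sle} transforms it into \eqref{0}. Hence $w$ and $u-\alpha\eps w_x$ are bounded
in terms of their initial suprema, uniformly in $\eps$, $\kappa$ and $t$.

The proof uses the precise form of \eqref{cubic}, for which $\sigma'(0)=0$. For the strictly hyperbolic law
$\frac13w^3+\delta w$, the right-hand side of \eqref{mono} acquires the term $-2\delta\itt w_x\varphi^2$,
which we cannot control uniformly in $\eps$. For general hardening laws the above question thus remains
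open. Strong convergence as $\eps\to0$ is not addressed here.

\bigskip\noindent
{\bf Main ideas. Replacing a maximum by an eigenvalue.}\quad
The potential $V$ is a Riemann invariant with a viscous correction. It satisfies
\[
 V_t=\frac\eps2V_{xx}+wV_x+\eps w_x^2-\frac{d^2}{2}w_{xxx}
\]
(Lemma \ref{lemV}), and only the last term obstructs the maximum principle. We test this equation with
$\varphi^2$. The coefficient of $\partial_x^2$ in \eqref{H} is chosen so that the third-order term then cancels the transport
term, up to a remainder which completes a square. The cancellation comes from the third-order equation for
squared eigenfunctions, familiar from the isospectral theory of the Korteweg--de Vries equation \cite{Lax,GGKM}.
The use of a lowest eigenvalue as a monotone quantity of a dissipative flow is known from Perelman's work on the
Ricci flow \cite{Per}.

After scaling, Theorem \ref{theo1} bounds the integrals of $w^2$ over unit intervals and the Gaussian averages of $v$, uniformly
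in time (Lemma \ref{lemav}). If $N\ge1$ bounds $|w|$, then Duhamel's formula gives $|v|\le cN^{3/2}$
(Lemma \ref{lemv}), which improves on the order $N^2$ suggested by scaling. From this we deduce $|w|\le cN^{3/4}$,
which bounds $N$. For small $\alpha$ this last step uses a localized version of the change of variables of Andrews and Pego
\cite{And,Pego} (Lemma \ref{lemw2}).

\section{Preliminaries}
\subsection{Integral equations, uniqueness and local solvability}
In this subsection $\eps$ and $\alpha$ are fixed, and constants may depend on them. We write
$S(t):=e^{\eps t\partial_x^2}$ for $t\ge0$, and
\[
 \|f\|_\star:=\ir e^{-|x|}|f(x)|\,dx .
\]
Bounded solutions of the heat equation are determined by their data. Hence a bounded pair $(w,v)$ solves
\eqref{0} if and only if
\begin{align}
 v(t)&=S(\beta t)v_0+\int_0^t\partial_xS(\beta(t-s))\sigma(w(s))\,ds,\label{dv}\\
 w(t)&=S(\alpha t)w_0+K_1(t)v_0+\int_0^tK_2(t-s)\sigma(w(s))\,ds,\label{dw}
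\end{align}
where
\[
 K_j(t):=\int_0^t\partial_x^jS(\alpha s+\beta(t-s))\,ds,\qquad j\in\{1,2\}.
\]
Here \eqref{dw} results from inserting \eqref{dv} into Duhamel's formula for $w$. Note that
\[
 K_2(t)=\frac{S(\beta t)-S(\alpha t)}{d}\quad\mbox{if }\alpha\neq\beta,
 \qquad K_2(t)=t\,\partial_x^2S(t/2)\quad\mbox{if }\alpha=\beta .
\]
Since $\beta>0$, it follows that for $t\in(0,T]$ each of the operators
\begin{equation}\label{ops}
 S(\alpha t),\quad S(\beta t),\quad \sqrt t\,\partial_xS(\beta t),\quad K_1(t),\quad K_2(t)
\end{equation}
is a convolution with a measure $m$ such that $\ir e^{|x|}d|m|\le C(T)$. These operators are therefore
bounded, uniformly for $t\in(0,T]$, on $L^\infty(\R)$, on $C^k(\T)$, and with respect to $\|\cdot\|_\star$.

\begin{lem}\label{lemstab}
Let $(w,v)$ and $(\tilde w,\tilde v)$ be bounded weak solutions with $|w|\le N$ and $|\tilde w|\le N$ in
$\R\times(0,T)$. Then there exists $C=C(N,T,\eps,\alpha)$ such that for a.e.~$t\in(0,T)$,
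\[
 \|w(t)-\tilde w(t)\|_\star+\|v(t)-\tilde v(t)\|_\star
 \le C\big(\|w_0-\tilde w_0\|_\star+\|v_0-\tilde v_0\|_\star\big).
\]
\end{lem}
\proof
We have $|\sigma(w)-\sigma(\tilde w)|\le N^2|w-\tilde w|$. The estimate for $w-\tilde w$ thus follows from
\eqref{dw} and Gronwall's lemma, and that for $v-\tilde v$ then follows from \eqref{dv}.
\qed

\begin{lem}\label{lemloc}
Let $w_0,v_0\in C^\infty(\T)$. Then there exist $\tm\in(0,\infty]$ and a smooth solution of \eqref{0} on
$\T\times[0,\tm)$ such that
\begin{equation}\label{ext}
 \mbox{if}\quad\tm<\infty\quad\mbox{then}\quad w\mbox{ is unbounded in }\T\times[0,\tm).
\end{equation}
\end{lem}
\proof
By the bounds for \eqref{ops}, the contraction principle solves \eqref{dw} in $C^0([0,T];C^0(\T))$, with $T>0$
depending only on the suprema of the data. We then define $v$ by \eqref{dv}. The same argument works in $C^k(\T)$ for every $k$. Since
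\[
 \|\sigma(w)\|_{C^k(\T)}\le C_k\|w\|_{L^\infty(\T)}^2\|w\|_{C^k(\T)},
\]
Gronwall's lemma shows that all $C^k$ norms of $w$, and by \eqref{dv} those of $v$, stay bounded on each
finite time interval on which $w$ is bounded. This gives \eqref{ext} and smoothness in $x$. Smoothness in $t$
then follows from \eqref{0}.
\qed

\subsection{Scaling}
The viscosity and the size of the data can be normalized at the same time.

\begin{lem}\label{lemscal}
If $(w,v)$ solves \eqref{0} and $\mu>0$, then
\[
 \hat w(x,t):=\frac1\mu\,w\Big(\frac{\eps x}{\mu},\frac{\eps t}{\mu^2}\Big),\qquad
 \hat v(x,t):=\frac1{\mu^2}\,v\Big(\frac{\eps x}{\mu},\frac{\eps t}{\mu^2}\Big)
\]
solve the differential equations in \eqref{0} with the same $\alpha$ and with $\eps=1$.
\end{lem}
\proof
Under this substitution all terms of the first equation are multiplied by $\eps\mu^{-3}$, and all terms of the
second by $\eps\mu^{-4}$.
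\qed

\section{A monotone eigenvalue. Proof of Theorem \ref{theo1}}
\subsection{The equation for the potential}
We first compute the evolution of $V$.

\begin{lem}\label{lemV}
For every smooth solution of \eqref{0}, the function $V$ from \eqref{H} satisfies
\begin{equation}\label{Veq}
 V_t=\frac\eps2V_{xx}+wV_x+\eps w_x^2-\frac{d^2}{2}w_{xxx}.
\end{equation}
\end{lem}
\proof
Since $d-2\beta\eps=-\eps$, we obtain from \eqref{0} that
\begin{align*}
 V_t&=d(v_{xx}+\alpha\eps w_{xxx})-2(w^2w_x+\beta\eps v_{xx})-2w(v_x+\alpha\eps w_{xx})\\
 &=\alpha\eps d\,w_{xxx}-\eps v_{xx}-2\alpha\eps ww_{xx}-2wv_x-2w^2w_x .
\end{align*}
On the other hand,
\[
 \frac\eps2V_{xx}+\eps w_x^2=\frac{\eps d}{2}w_{xxx}-\eps v_{xx}-\eps ww_{xx}
 \qquad\mbox{and}\qquad
 wV_x=dww_{xx}-2wv_x-2w^2w_x .
\]
As $d-\eps=-2\alpha\eps$ and $\alpha\eps-\frac\eps2=-\frac d2$, this proves \eqref{Veq}.
\qed

\subsection{Two identities for the ground state}
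The next lemma evaluates the linear terms of \eqref{Veq} against a squared eigenfunction. It does not use the evolution equations.

\begin{lem}\label{lemid}
Let $d\ne0$ and $\lambda\in\R$, and let $V,w,\varphi\in C^\infty(\T)$ be such that $\varphi>0$ and
$d^2\varphi_{xx}=(V-\lambda)\varphi$. Then
\begin{equation}\label{id1}
 \itt\Big(wV_x-\frac{d^2}{2}w_{xxx}\Big)\varphi^2=-2d^2\itt w_x\varphi\varphi_{xx}
\end{equation}
and
\begin{equation}\label{id2}
 \frac12\itt V_{xx}\varphi^2=d^2\itt\varphi_{xx}^2+\frac{d^2}{3}\itt\frac{\varphi_x^4}{\varphi^2}.
\end{equation}
\end{lem}
\proof
Let $G:=V-\lambda$ and $\rho:=\varphi^2$. Then
\[
 d^2\rho_{xxx}=2\varphi\,(G\varphi)_x+6\varphi_x\,G\varphi=2G_x\rho+4G\rho_x .
\]
Integrating by parts, we therefore find that
\[
 -\frac{d^2}{2}\itt w_{xxx}\rho=\itt w(G_x\rho+2G\rho_x)=-\itt wG_x\rho-2\itt w_xG\rho .
\]
Since $G_x=V_x$ and $G\rho=d^2\varphi\varphi_{xx}$, this is \eqref{id1}. Next,
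\[
 \frac12\itt V_{xx}\rho=\frac12\itt G\rho_{xx}=\itt G(\varphi\varphi_{xx}+\varphi_x^2)
 =d^2\itt\varphi_{xx}^2+d^2\itt\frac{(\varphi_x^3)_x}{3\varphi},
\]
and one more integration by parts gives \eqref{id2}.
\qed

\proofof{Theorem \ref{theo1}}
If $\alpha=\beta$, then $d=0$ and $\lambda(t)=\min_\T V(\cdot,t)$, and the claim follows from \eqref{Veq} by the
maximum principle.

Otherwise, $\lambda(t)$ is a simple isolated eigenvalue with a smooth positive eigenfunction. As $t\mapsto V(\cdot,t)$ is a
$C^1$ curve in $C^0(\T)$, standard perturbation theory \cite{Kato} shows that $\lambda\in C^1$ and
$\lambda'=\itt V_t\varphi^2$. By Lemmas \ref{lemV} and \ref{lemid},
\[
 \lambda'=\eps d^2\itt\varphi_{xx}^2-2d^2\itt w_x\varphi\varphi_{xx}+\eps\itt w_x^2\varphi^2
 +\frac{\eps d^2}{3}\itt\frac{\varphi_x^4}{\varphi^2}.
\]
Because $d^2=\theta\eps^2$, this is \eqref{mono}. Its right-hand side is nonnegative since $\theta\le1$.
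\qed

\subsection{A quadratic form inequality on the line}
We shall apply Theorem \ref{theo1} in the following form, which involves neither the period nor
derivatives of the solution. Of the two constants
\begin{equation}\label{Lam}
 \Lambda_1:=2\big\||v_0|+w_0^2\big\|_{L^\infty(\R)},\qquad
 \Lambda_2:=\big\|2|v_0|+w_0^2\big\|_{L^\infty(\R)}+\eps\|w_{0x}\|_{L^\infty(\R)},
\end{equation}
the first will lead to Theorem \ref{theo2} and the second to Corollary \ref{cor3}.

\begin{lem}\label{lemform}
Let $(w,v)$ be as in Lemma \ref{lemloc}, regarded as periodic functions on $\R$, and let
$\Lambda\in\{\Lambda_1,\Lambda_2\}$. Then for all $t\in[0,\tm)$ and all $\psi\in H^1(\R)$,
\begin{equation}\label{form}
 2\,\Big|\ir\big(v\psi^2+dw\psi\psi_x\big)\Big|+\ir w^2\psi^2\le d^2\ir\psi_x^2+\Lambda\ir\psi^2 .
\end{equation}
\end{lem}
\proof
For $f\in H^1(\T)$, an integration by parts shows that
\[
 \itt\big(d^2f_x^2+Vf^2\big)=\itt(df_x-wf)^2-2\itt(v+w^2)f^2 .
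\]
Hence $\lambda(0)\ge-\Lambda_1$. Since $|d|\le\eps$, we also have $V(\cdot,0)\ge-\Lambda_2$ and thus
$\lambda(0)\ge-\Lambda_2$. By Theorem \ref{theo1}, $\lambda(t)\ge-\Lambda$ for all $t\in[0,\tm)$.

If $d\ne0$, then the eigenfunction $\varphi$ is a positive solution of $d^2\varphi_{xx}=(V-\lambda)\varphi$ on $\R$, so that
\[
 \ir\big(d^2\psi_x^2+(V-\lambda)\psi^2\big)=d^2\ir\varphi^2\Big(\frac\psi\varphi\Big)_x^2\ge0
 \qquad\mbox{for all }\psi\in C_0^\infty(\R).
\]
If $d=0$, then the left-hand side is nonnegative because $V\ge\lambda$. Integrating the term $dw_x\psi^2$ by parts, we
obtain in both cases that
\[
 2\ir\big(v\psi^2+dw\psi\psi_x\big)+\ir w^2\psi^2\le d^2\ir\psi_x^2+\Lambda\ir\psi^2,
\]
and by density this extends to $\psi\in H^1(\R)$. As $\sigma$ is odd, $(-w,-v)$ also solves \eqref{0}, with the
same values of $\Lambda_1$ and $\Lambda_2$. This yields the inequality with the opposite sign of the first term.
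\qed

\section{Local averages and a pointwise estimate for $v$}\label{sect4}
In this section and in Section \ref{sect51}, $(w,v)$ is a solution from Lemma \ref{lemloc} with
\begin{equation}\label{norm}
 \eps=1,\qquad\alpha\in[0,\alpha_0]\qquad\mbox{and}\qquad|v_0|+w_0^2\le1\quad\mbox{in }\R .
\end{equation}
Thus $|d|\le1$, and \eqref{form} holds with $\Lambda=2$. All constants depend on $\alpha_0$ only.
We write $\|\cdot\|_\infty$ for the norm in $L^\infty(\R)$.

\begin{lem}\label{lemav}
For all $t\in[0,\tm)$ we have
\begin{equation}\label{avw}
 \int_x^{x+1}w^2(y,t)\,dy\le8\qquad\mbox{for all }x\in\R
\end{equation}
and
\begin{equation}\label{avv}
 \|S(s)v(t)\|_\infty\le1+\frac1{8s}\qquad\mbox{for all }s>0 .
\end{equation}
\end{lem}
\proof
Let $\psi$ be the continuous function which equals $1$ on $[x,x+1]$, vanishes outside $(x-1,x+2)$, and is affine on the two
remaining intervals. Then $\ir\psi_x^2=2$ and $\ir\psi^2\le3$, so that \eqref{form} gives \eqref{avw}.

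Next, since $2|dw\psi\psi_x|\le w^2\psi^2+\psi_x^2$, we infer from \eqref{form} that
\[
 \Big|\ir v\psi^2\Big|\le\ir\psi_x^2+\ir\psi^2\qquad\mbox{for all }\psi\in H^1(\R).
\]
For $\psi(y):=(4\pi s)^{-1/4}e^{-(y-x)^2/(8s)}$, the left-hand side is $|S(s)v|(x)$, while $\ir\psi^2=1$ and
$\ir\psi_x^2=\frac1{8s}$.
\qed

To exploit \eqref{avw}, we note that $\sup_I|k|\le\int_I(|k|+|k'|)$ for each interval $I$ of length one and each
$k\in W^{1,1}(\R)$. Summing over such intervals, we see that
\begin{equation}\label{conv}
 \|k*f\|_\infty\le\big(\|k\|_{L^1(\R)}+\|k'\|_{L^1(\R)}\big)\cdot\sup_{x\in\R}\int_x^{x+1}|f| .
\end{equation}
We now fix $T\in(0,\tm)$ and introduce the finite number
\begin{equation}\label{N}
 N:=\max\Big\{1,\ \sup_{\R\times[0,T]}|w|\Big\}.
\end{equation}
Then by \eqref{avw},
\begin{equation}\label{sig}
 |\sigma(w)|\le N^3\qquad\mbox{and}\qquad\int_x^{x+1}|\sigma(w)|\le3N
 \qquad\mbox{for all $x\in\R$ and }t\in[0,T].
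\end{equation}
Interpolating between these two bounds controls $v$ by a power of $N$ smaller than $2$.

\begin{lem}\label{lemv}
There exists $C>0$ such that $\|v(t)\|_\infty\le CN^{3/2}$ for all $t\in[0,T]$.
\end{lem}
\proof
With $t_0:=(t-1)_+$ we have
\[
 v(t)=S(\beta(t-t_0))v(t_0)+\int_{t_0}^t\partial_xS(\beta(t-s))\sigma(w(s))\,ds .
\]
The first term is bounded in modulus by $1$ if $t\le1$, and by $1+\frac1{8\beta}$ if $t>1$, thanks to \eqref{avv}.
Since $1-\alpha_0\le\beta\le1$, the standard bounds for the heat kernel, together with \eqref{conv} and \eqref{sig},
provide $c_1>0$ such that
\[
 \|\partial_xS(\beta\tau)\sigma(w(s))\|_\infty\le c_1\min\big\{\tau^{-1/2}N^3,\ \tau^{-1}N\big\}
 \le c_1\tau^{-7/8}N^{3/2}
\]
for all $\tau\in(0,1]$ and $s\in[0,T]$. Here we used that $\min\{a,b\}\le a^{1/4}b^{3/4}$.
As $\tau^{-7/8}$ is integrable over $(0,1)$ and $N\ge1$, the claim follows.
\qed

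\section{A bound for $w$. Proof of Theorem \ref{theo2}}
\subsection{Sublinear estimates for $w$}\label{sect51}
We keep \eqref{norm} and \eqref{N}. When $\alpha$ is not small, the diffusion in the first equation of \eqref{0} can be used directly.

\begin{lem}\label{lemw1}
There exists $C>0$ such that if $\alpha\ge\frac14$, then $\|w(t)\|_\infty\le CN^{1/2}$ for all $t\in[0,T]$.
\end{lem}
\proof
Let $\tau:=N^{-2}\le1$ and $t_0:=(t-\tau)_+$. Then
\[
 w(t)=S(\alpha(t-t_0))w(t_0)+\int_{t_0}^t\partial_xS(\alpha(t-s))v(s)\,ds .
\]
If $t\le\tau$, then the first term is bounded in modulus by $1$. Otherwise, Jensen's inequality, \eqref{conv} and \eqref{avw} show that
\[
 |S(\alpha\tau)w(t_0)|\le\big(S(\alpha\tau)w^2(t_0)\big)^{1/2}\le c_1\tau^{-1/4}=c_1N^{1/2}
\]
with some $c_1>0$. By Lemma \ref{lemv}, the integral is bounded in modulus by $c_2\tau^{1/2}N^{3/2}=c_2N^{1/2}$ with some $c_2>0$.
\qed

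For small $\alpha$, and in particular for the physical viscosity, we rely instead on the damping effect of the stress. It becomes
visible after subtracting a localized primitive of $v$ from $w$.

\begin{lem}\label{lemw2}
There exists $C>0$ such that if $\alpha\le\frac14$, then $\|w(t)\|_\infty\le CN^{3/4}$ for all $t\in[0,T]$.
\end{lem}
\proof
In this case $d=\beta-\alpha\in[\frac12,1]$. We let
\[
 h:=N^{-3/4}\in(0,1],\qquad E(x):=\frac1{2h}e^{-|x|/h},\qquad p:=-h^2(E*v)_x .
\]
Then $\|E\|_{L^1(\R)}=1$, $\|E'\|_{L^1(\R)}=\frac1h$, and $-h^2(E*f)_{xx}=f-E*f$ for all bounded $f$. Hence
$p_x=v-E*v$, and by the second equation in \eqref{0},
\begin{equation}\label{p}
 p_{xx}=v_x+\frac p{h^2}\qquad\mbox{and}\qquad p_t=\beta p_{xx}+\sigma(w)-E*\sigma(w).
\end{equation}
The smooth periodic function $y:=w-\frac pd$ therefore satisfies
\begin{align}
 d\,(y_t-\alpha y_{xx})&=dv_x-(\beta-\alpha)p_{xx}-\sigma(w)+E*\sigma(w)\nonumber\\
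 &=-\sigma(w)+F,\qquad\mbox{where}\quad F:=E*\sigma(w)-\frac{d\,p}{h^2}.\label{y}
\end{align}
By Lemma \ref{lemv} there exists $c_1>0$ such that
\begin{equation}\label{pb}
 |p|\le h\|v(t)\|_\infty\le c_1N^{3/4}\qquad\mbox{in }\R\times[0,T].
\end{equation}
Moreover, \eqref{conv} and \eqref{sig} give $|E*\sigma(w)|\le\frac{6N}{h}=6N^{7/4}$, so that
\[
 |F|\le c_2N^{9/4}\qquad\mbox{in }\R\times[0,T],\quad\mbox{with }c_2:=6+c_1 .
\]
Now let $y$ attain its maximum over $\R\times[0,T]$ at $(x_0,t_0)$. If $t_0=0$, then
$y(x_0,t_0)\le1+2c_1N^{3/4}$ by \eqref{norm} and \eqref{pb}. If $t_0>0$, then $y_t\ge0$ and $y_{xx}\le0$ at this point,
whence \eqref{y} shows that $\frac13w^3(x_0,t_0)\le c_2N^{9/4}$. In both cases,
\[
 y\le\big(1+(3c_2)^{1/3}+2c_1\big)N^{3/4}\qquad\mbox{in }\R\times[0,T].
\]
The same argument applies to $-y$. Since $w=y+\frac pd$, another application of \eqref{pb} completes the proof.
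\qed

\subsection{Smooth periodic solutions are global and bounded}
As both exponents above are smaller than one, the estimates close.

\begin{lem}\label{lemper}
For each $\alpha_0\in[0,1)$ there exists $C>0$ such that for all $\eps>0$, $\alpha\in[0,\alpha_0]$ and $L>0$, the
solutions from Lemma \ref{lemloc} satisfy $\tm=\infty$ and \eqref{bound}.
\end{lem}
\proof
Zero data give the zero solution. Otherwise we apply Lemma \ref{lemscal} with
$\mu^2:=\||v_0|+w_0^2\|_{L^\infty(\R)}$, and may thus assume \eqref{norm}. By Lemmas \ref{lemw1} and \ref{lemw2} there is
$c_1\ge1$, depending only on $\alpha_0$, such that $N\le c_1N^{3/4}$ for each $T\in(0,\tm)$. Hence
$|w|\le c_1^4$ in $\R\times[0,\tm)$, so that $\tm=\infty$ by \eqref{ext}. Lemma \ref{lemv} then bounds $v$.
\qed

\subsection{Arbitrary bounded data}
It remains to remove the assumptions of smoothness and periodicity.

\medskip
\proofof{Theorem \ref{theo2}}
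Uniqueness follows from Lemma \ref{lemstab}. To prove existence, we fix $\chi\in C_0^\infty((-1,1))$ with $0\le\chi\le1$ and
$\chi=1$ on $[-\frac12,\frac12]$, and a sequence of standard mollifiers $\varrho_j$. Let $(w_0^j,v_0^j)$ be the
$2j$-periodic extension of
\[
 \chi\Big(\frac xj\Big)\cdot\big(\varrho_j*w_0,\ \varrho_j*v_0\big)(x),\qquad x\in[-j,j].
\]
The function $(w,v)\mapsto|v|+w^2$ is convex and vanishes at the origin, so that
\[
 \big\||v_0^j|+(w_0^j)^2\big\|_{L^\infty(\R)}\le\big\||v_0|+w_0^2\big\|_{L^\infty(\R)} .
\]
Moreover, $(w_0^j,v_0^j)\to(w_0,v_0)$ with respect to $\|\cdot\|_\star$. By Lemma \ref{lemper}, the corresponding
solutions $(w^j,v^j)$ are global and bounded uniformly in $j$. By Lemma \ref{lemstab}, they form a Cauchy sequence with respect to
$\sup_{t\in(0,T)}\|\cdot\|_\star$ for each $T>0$. Their limit is a bounded weak solution of \eqref{0} which satisfies \eqref{bound}.
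\qed

\section{The inviscid invariant region. Proof of Corollary \ref{cor3}}
For a fixed test function, the terms in \eqref{form} that contain $d$ vanish as $\eps\to0$. What remains is the
pointwise constraint \eqref{reg}.

\medskip
\proofof{Corollary \ref{cor3}}
Since $|v_0^\eps|+(w_0^\eps)^2\le2M$, boundedness follows from Theorem \ref{theo2}.

For fixed $\eps$, we approximate $(w_0^\eps,v_0^\eps)$ as in the preceding proof. By convexity, the approximating data satisfy
$2|v_0^j|+(w_0^j)^2\le2M$, and
\[
 \limsup_{j\to\infty}\|\partial_xw_0^j\|_{L^\infty(\R)}\le\|\partial_xw_0^\eps\|_{L^\infty(\R)} .
\]
We apply Lemma \ref{lemform} with $\Lambda=\Lambda_2$ and let $j\to\infty$. For all $\psi\in C_0^\infty(\R)$, all
nonnegative $\zeta\in C_0^\infty((0,\infty))$ and both choices of the sign, this gives
\begin{align*}
 &\int_0^\infty\!\!\ir\big(\pm2v^\eps+(w^\eps)^2-2M\big)\psi^2\zeta\\
 &\qquad\le\int_0^\infty\!\!\ir\Big(\eps^2\psi_x^2+2\eps|w^\eps\psi\psi_x|
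 +\eps\|\partial_xw_0^\eps\|_{L^\infty(\R)}\psi^2\Big)\zeta .
\end{align*}
The right-hand side tends to zero as $\eps\to0$, and the left-hand side is weakly lower semicontinuous in
$(w^\eps,v^\eps)$. Hence each weak-$\star$ limit point $(w,v)$ satisfies
\[
 \int_0^\infty\!\!\ir\big(\pm2v+w^2-2M\big)\psi^2\zeta\le0 .
\]
Concentrating $\psi^2\zeta$ at Lebesgue points, we conclude that $|v|+\frac12w^2\le M$ a.e.
\qed

\end{document}
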